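# Groups in orthogonal sets, without simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group hyperdefinable in the union of two orthogonal sets $X$ and $Y$. Wagner proved that if $X$ is simple, then $G$ has a hyperdefinable normal $X$-internal subgroup with $Y$-internal quotient. We show that, with no hypothesis on $X$ or $Y$, the group $G$ is up to bounded index a central product of an $X$-internal group and a $Y$-internal group. We then prove Wagner's conclusion whenever $X$ is $\mathrm{NSOP}_n$ for some $n$. For interpretable groups we settle a conjecture of Berarducci, Eleftheriou and Mamino: it holds up to finite index, and fails as literally stated. The proof also shows that every $\mathrm{NSOP}_n$ theory is G-compact.

## 1. Introduction

Two $\emptyset$-hyperdefinable sets $X,Y$ in a monster model $\mathfrak C$ are *orthogonal* if $\mathrm{tp}(x)\cup\mathrm{tp}(y)\vdash\mathrm{tp}(xy)$ for all tuples $x$ from $X$ and $y$ from $Y$.

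Let $G$ be an $\emptyset$-hyperdefinable group in $(X\cup Y)^{heq}$. As in the proof of [W, Theorem 7.1], this means that $G=P/E$, where $P\subseteq X^I\times Y^J$, the sets $I,J$ are countable, and $P$, $E$ and the group law are $\emptyset$-hyperdefinable. We write $[x,y]$ for the class of $(x,y)\in P$.

A set is *$X$-internal* if it is contained in $\mathrm{dcl}(X\cup Y_0)$ for some small $Y_0\subseteq Y$. This is "$X$-internal within $X\cup Y$" in [W].

### Previous results

* Berarducci and Mamino [BM, Theorem 7.1] treated groups interpretable in a disjoint union of two structures $X,Y$, with $X$ superstable of finite and definable Lascar rank. They found a definable normal $X$-internal subgroup with $Y$-internal quotient.
* Wagner [W, Theorem 7.1] found a hyperdefinable such subgroup whenever $X$ is simple. He asked whether, without simplicity, $G$ can be described up to isogeny by a product of an $X$-internal and a $Y$-internal local group, after factoring out internal normal subgroups [W, Question 7.4].
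* Berarducci, Eleftheriou and Mamino [BEM, §1], following a suggestion of Hrushovski, formulated the conjecture that a group interpretable in a disjoint union $M_1\sqcup\dots\sqcup M_r$ has the form $(G_1\times\dots\times G_r)/\Lambda$, with $G_i$ locally definable in $M_i$ and $\Lambda$ discrete. They proved this for abelian groups and o-minimal $M_i$. They also proved that $G$ is a product of internal definable subsets in the o-minimal case, and for certain compactly dominated abelian NIP groups. They left the general case open.

### New results

Write $\Theta(a,b)$ if $a,b$ are the first two terms of an infinite indiscernible sequence. Define
$$A_X=\{[x,y]^{-1}[x',y] : (x,y)\in P,\ \Theta(x,x')\},\qquad H_X=\langle A_X\rangle ,$$
and define $A_Y,H_Y$ symmetrically. The sets $A_X,A_Y$ are symmetric, contain $1$, and are $\emptyset$-hyperdefinable. Powers of subsets of a group denote product sets.

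**Theorem 1.** *Let $X,Y$ be arbitrary orthogonal sets.*

1. *$H_X$ and $H_Y$ are normal in $G$ and commute elementwise.*
2. *$H_X$ is $X$-internal, $H_Y$ is $Y$-internal, and $H_X\cap H_Y$ is small.*
3. *$G=C A_X^2A_Y^2$ for some small set $C$.*

*So multiplication $H_X\times H_Y\to G$ is a homomorphism with small central kernel and small cokernel.*

This is an isogeny of the kind Wagner asked for, and nothing has to be factored out first.

For $n\ge3$, call an automorphism-invariant set $V$ of hyperimaginaries $\mathrm{NSOP}_n$ if the following holds. For every indiscernible sequence $(a_i)_{i<\omega}$ of small tuples from $V$, there are $c_j$ ($j\in\mathbb Z/n\mathbb Z$) with $c_jc_{j+1}\equiv a_0a_1$ for all $j$. For $V=\mathfrak C$ this is Shelah's $\mathrm{NSOP}_n$ [Sh].

**Theorem 2.** *Suppose $X$ is $\mathrm{NSOP}_n$. Then $N=H_X$ equals $A_X^{8n}$. It is an $\emptyset$-hyperdefinable normal $X$-internal subgroup, and $G/N$ is $Y$-internal. Every $\emptyset$-hyperdefinable normal subgroup $N'$ with $Y$-internal quotient contains $N$. If $N'$ is also $X$-internal, then $N'/N$ is small.*

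Simple sets in Wagner's sense are $\mathrm{NSOP}_3$ (Lemma 2.2), so Theorem 2 contains his theorem. It also covers non-simple $\mathrm{NSOP}_1$ structures and every higher level of Shelah's hierarchy. Some hypothesis on $X$ is necessary (Example 7.1).

**Theorem 3.** *Let $G$ be interpretable in a disjoint union $M_1\sqcup\dots\sqcup M_r$ of arbitrary structures, each with at least two elements. There are definable symmetric $M_i$-internal sets $U_i\subseteq G$ such that the groups $G_i=\langle U_i\rangle$ satisfy the following.*

1. *They commute pairwise, and $G_0=G_1\cdots G_r$ is definable and of finite index in $G$.*
2. *The kernel $\Lambda$ of $G_1\times\dots\times G_r\to G_0$ is central, finitely generated, and discrete (it meets each definable set in a finite set).*
3. *$G=D_1\cdots D_r$ for some definable $M_i$-internal sets $D_i$.*

*If $G$ is abelian or definably connected, one can take $G_0=G$.*

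In Theorem 3, an $M_i$-internal set is a definable image of a Cartesian power of $M_i$. Thus $G_i$ is isomorphic to a locally definable group in $M_i^{eq}$. Passing to finite index is necessary, even for o-minimal $M_i$ (Example 7.2).

**Theorem 4.** *In an $\mathrm{NSOP}_n$ theory, tuples with the same Lascar strong type are joined by a $\Theta$-path of length at most $8n$. So the theory is G-compact. Moreover $G^{000}_\emptyset=G^{00}_\emptyset$ for every $\emptyset$-hyperdefinable group $G$.*

Within this hierarchy, the earlier G-compactness results I know of are for simple theories [KiP] and for $\mathrm{NSOP}_1$ theories with the existence axiom [DKR].

## 2. Preliminaries

We use the standard facts on hyperimaginaries in [C] and [W, §1]. A single hyperimaginary has a countable representative, and $\mathrm{dcl}$ means $\mathrm{dcl}^{heq}$. Type spaces are compact Hausdorff. Type-definable conditions, which we call *closed*, satisfy compactness and are preserved by projection. Indiscernible sequences can be stretched, and can be lifted to indiscernible sequences of representatives. They can also be moved by an automorphism so as to become indiscernible over a given small set.

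Let $\mathrm{Aut}=\mathrm{Aut}(\mathfrak C)$, and let $\mathrm{Autf}$ be the subgroup generated by the pointwise stabilizers of small models. The relation $\Theta$ is closed, reflexive and symmetric. It has two further standard properties.

* **(L1)** If $a\equiv_M b$ for a model $M$, then $\Theta(a,c)$ and $\Theta(c,b)$ for some $c$.
* **(L2)** If $\Theta(a,b)$ and $B$ is small, then $a\equiv_{\sigma B}b$ for some $\sigma\in\mathrm{Aut}$.

So the $\mathrm{Autf}$-orbits, or Lascar strong types, are the connected components of $\Theta$. In each sort they form a small set.

For $\sigma\in\mathrm{Aut}$, orthogonality says that $\sigma|_X\cup\mathrm{id}_Y$ is an elementary map. Let $\sigma_X$ be its unique elementary extension to $\mathrm{dcl}(X\cup Y)$, and define $\sigma_Y$ symmetrically. Then $\sigma=\sigma_X\sigma_Y$ on $\mathrm{dcl}(X\cup Y)$. Both maps induce group automorphisms of $G$:
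$$\sigma_X[x,y]=[\sigma x,y],\qquad \sigma_Y[x,y]=[x,\sigma y].$$

**Lemma 2.1** (cf. [W, §4]). *A set that is both $X$-internal and $Y$-internal is small.*

*Proof.* Suppose $Z\subseteq\mathrm{dcl}(XY_0)\cap\mathrm{dcl}(X_0Y)$, with $X_0\subseteq X$ and $Y_0\subseteq Y$ small. If $\sigma$ fixes $X_0Y_0$ pointwise, then both $\sigma_X$ and $\sigma_Y$ fix $Z$ pointwise. Hence $Z\subseteq\mathrm{dcl}(X_0Y_0)$. ∎

**Lemma 2.2.** *If $X$ is simple in the sense of [W], then $X$ is $\mathrm{NSOP}_3$.*

*Proof.* This is the usual argument. Simplicity means that all local ranks $D(\cdot,\Phi,\Psi)$ on $X$ are finite [W, Theorem 5.8(4)].

Suppose $(a_i)_{i\in\mathbb Q}$ is indiscernible and $p=\mathrm{tp}(a_0,a_1)$ has no 3-cycle. By compactness we may take the tuples finite. Put
$$\Phi(x;y,z)=p(y,x)\wedge p(x,z),\qquad \Psi(y,z;y',z')=p(z,y')\vee p(z',y).$$
Then $\Psi$ is a 2-inconsistency witness for $\Phi$. A conjunction of instances $\Phi(x;a_i,a_j)$ over finitely many nested intervals $(i,j)$ is consistent. Every interval contains infinitely many disjoint closed subintervals. By induction on $k$, every such conjunction has rank at least $k$. So the rank is infinite. ∎

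## 3. The rectangle identity and Theorem 1

Write $\delta(x,x';y)=[x,y]^{-1}[x',y]$.

**Lemma 3.1 (rectangle identity).** *If $(x,y)\in P$, $\Theta(x,x')$ and $\Theta(y,y')$, then $\delta(x,x';y)=\delta(x,x';y')$.*

*Proof.* Whenever the four relevant pairs lie in $P$, put
$$c(\xi,\xi';\eta,\eta')=\delta(\xi,\xi';\eta)^{-1}\,\delta(\xi,\xi';\eta').$$
Suppose $c_0=c(x,x';y,y')\neq1$. The set $Q=\{g^{-1}c_1g: g\in G,\ c_1\equiv c_0\}$ is $\emptyset$-hyperdefinable and does not contain $1$.

Extend $x,x'$ and $y,y'$ to indiscernible sequences $(x_i)$ and $(y_i)$. Fix $r<\omega$, and for $1\le k\le r$ put
$$g_k=[x_{2k},y_{2k}],\qquad v_k=g_{k+1}\cdots g_r,\qquad w=g_1\cdots g_r .$$
Choose an automorphism that sends $x_{2k}$ to $x_{2k+1}$ and fixes $x_{2j}$ for $j\ne k$, and let $s_k$ be its $X$-part. Define $t_k$ in the same way on the $Y$ side. Then
$$d_k:=w^{-1}s_k(w)=v_k^{-1}\,\delta(x_{2k},x_{2k+1};y_{2k})\,v_k .$$
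For $l<k$, the map $t_l$ fixes each factor on the right, so $t_l(d_k)=d_k$. The map $t_k$ fixes $v_k$, so
$$d_k^{-1}t_k(d_k)=v_k^{-1}\,c(x_{2k},x_{2k+1};y_{2k},y_{2k+1})\,v_k .$$
This element lies in $Q$, by orthogonality.

Now write $w=[\xi,\eta]$, and put $\xi_k=s_k\xi$ and $\eta_l=t_l\eta$. Then $d_k^{-1}t_l(d_k)=c(\xi,\xi_k;\eta,\eta_l)$. Hence
$$c(\xi,\xi_k;\eta,\eta_l)=1\quad(l<k),\qquad c(\xi,\xi_k;\eta,\eta_k)\in Q. \tag{1}$$

These are closed conditions on elements of $X^I$ and $Y^J$, and $r$ was arbitrary. By compactness, (1) has a solution indexed by a cardinal larger than the number of types of pairs from $Y^J$. In that solution, $\eta\eta_l\equiv\eta\eta_k$ for some $l<k$. Orthogonality gives $\xi\xi_k\eta\eta_l\equiv\xi\xi_k\eta\eta_k$. Then (1) gives $1\in Q$, a contradiction. ∎

**Proof of Theorem 1.** By (L2), and by telescoping along $\Theta$-paths,
$$H_X=\langle\, g^{-1}\sigma_X(g): g\in G,\ \sigma\in\mathrm{Autf}\,\rangle. \tag{2}$$
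For any automorphism $s$ of $G$ and any $g,k\in G$,
$$k^{-1}\,g^{-1}s(g)\,k=(gk)^{-1}s(gk)\cdot\big(k^{-1}s(k)\big)^{-1}.$$
So $H_X$ is normal. Applying Lemma 3.1 along a $\Theta$-path from $y$ to $\tau y$ gives:
$$\tau_Y\text{ fixes }H_X\text{ pointwise, for every }\tau\in\mathrm{Autf}. \tag{3}$$
The symmetric statements hold for $H_Y$.

Let $h\in H_X$, $g\in G$ and $\tau\in\mathrm{Autf}$. By (3), $\tau_Y$ fixes both $h$ and $ghg^{-1}$. So $\tau_Y(g)h\tau_Y(g)^{-1}=ghg^{-1}$, which says that $g^{-1}\tau_Y(g)$ commutes with $h$. Such elements generate $H_Y$. This proves part 1.

Choose a small $Y_0\subseteq Y$ such that $Y_0^J$ meets every Lascar strong type in $Y^J$. Given $h=[x,y]\in H_X$, choose $\tau\in\mathrm{Autf}$ with $\tau y\in Y_0^J$. By (3), $h=[x,\tau y]\in\mathrm{dcl}(XY_0)$. Part 2 follows by symmetry and Lemma 2.1.

Finally, fix a small model $M$ and a small $P_0\subseteq P$ that realizes every type over $M$ in $P$. Given $(x',y')\in P$, take $(x,y)\in P_0$ with the same type over $M$. By (L1),
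$$[x',y']=[x,y]\cdot[x,y]^{-1}[x',y]\cdot[x',y]^{-1}[x',y']\in[x,y]A_X^2A_Y^2 .$$
This proves part 3. ∎

## 4. Proof of Theorem 3

Name all elements of $M=M_1\sqcup\dots\sqcup M_r$, and pass to a monster model $X_1\sqcup\dots\sqcup X_r$. Now $\mathrm{Aut}=\mathrm{Autf}$. Every automorphism factors as $\sigma=\sigma_1\cdots\sigma_r$, where $\sigma_i$ moves only $X_i$.

Apply Section 3 with $X=X_i$ and $Y=\prod_{j\ne i}X_j$, and call the resulting sets $A_i$ and $H_i$. By (2), $H_j\le H_Y$ for $j\neq i$. So the groups $H_i$ commute pairwise.

Let $h=[x,y]\in H_i$. By (3), $[x,y']=h$ for every $y'\equiv y$. By compactness the same holds for every $y'$ satisfying some formula of $\mathrm{tp}(y)$, and hence for some $y'$ in $M$. So $H_i$ is covered by the $M$-definable $X_i$-internal sets
$$\{[x,y']:(x,y')\in P\},\qquad y'\text{ in }M.$$
Finitely many of them cover the closed set $A_i^2$. By compactness again, there are $M$-definable symmetric $X_i$-internal sets $U_i\supseteq A_i^2$ that commute pairwise.

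Put $U=U_1\cdots U_r$. Applying $\sigma_1,\dots,\sigma_r$ in turn and using (L1), we get $g^{-1}\sigma(g)\in A_1^2\cdots A_r^2\subseteq U$ for all $g$ and $\sigma$. So a small set of left translates of $U$ covers $G$. By compactness $G=FU$ for some finite $F$, which we may take in $M$. Part 3 follows, with $D_1=FU_1$ and $D_i=U_i$ for $i>1$.

The group $G_0=\langle U\rangle$ has finite index and equals $(F\cap G_0)U$. So $G_0=U^k$ for some $k$, which proves part 1. If $G$ is definably connected, then $G_0=G$. If $G$ is abelian, we get $G_0=G$ by adding $F\cup F^{-1}$ to $U_1$.

For part 2, let $\tilde U=U_1\times\dots\times U_r$. If $(g_1,\dots,g_r)\in\Lambda$, then $g_i\in\prod_{j\ne i}G_j$, so $g_i$ centralizes $G_i$. Hence $\Lambda$ is central. Each definable set $U_i^l\cap\prod_{j\neq i}U_j^l$ is small by Lemma 2.1, and therefore finite. So $\Lambda\cap\tilde U^l$ is finite for every $l$, and $\Lambda$ is discrete.

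Let $\Lambda_0=\Lambda\cap\tilde U^{2k+1}$. Since $U^{k+1}=U^k$, we have $\tilde U^{k+1}\subseteq\tilde U^k\Lambda_0$. By induction, $\langle\tilde U\rangle=\tilde U^k\langle\Lambda_0\rangle$. As $\Lambda\cap\tilde U^k\subseteq\Lambda_0$, the finite set $\Lambda_0$ generates $\Lambda$.

All the definable sets used are defined over $M$, so the conclusions hold in $M$ as well. ∎

**Remark 4.1.** Suppose a definable group in any structure is internal to a product of orthogonal definable sets, in the sense of [BEM]. Then it is interpretable in the disjoint union of their induced structures. So part 3 removes o-minimality from the decomposition theorem of [BEM] for such groups.

**Corollary 4.2.** *In Theorem 3, suppose every definable finite-index subgroup of $G$ has torsion centre. Then $\Lambda$ is finite and every $G_i$ is definable.*

*Proof.* The coordinates of elements of $\Lambda$ are central in $G_0$. So $\Lambda$ is a finitely generated torsion abelian group, hence finite. Then $\langle\tilde U\rangle=\tilde U^k\Lambda$ is definable. ∎

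## 5. Bounded generation under $\mathrm{NSOP}_n$

This section does not use orthogonality. Let $G$ be any $\emptyset$-hyperdefinable group. Let $A\subseteq G$ be $\emptyset$-hyperdefinable and symmetric, with $1\in A$, and let $H=\langle A\rangle$. We assume:

* **(a)** $H$ is contained in an invariant $\mathrm{NSOP}_n$ set $V$.
* **(b)** $A=\{h^{-1}h' : h,h'\in H,\ \Theta(h,h')\}$.

Fix a small model $M$ that is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Let $V_0$ be the small set of elements of $V$ that have a representative in $M$. Put
$$K=\mathrm{Aut}(\mathfrak C/V_0),\qquad \mathbb G=G\rtimes\mathrm{Aut},\qquad \mathbb H=H\rtimes\mathrm{Aut},$$
with multiplication $(h\sigma)(h'\sigma')=h\sigma(h')\,\sigma\sigma'$.

**Proposition 5.1.** *Every element of the normal closure of $K$ in $\mathbb H$ is a product of $4n$ $\mathbb H$-conjugates of elements of $K$. Moreover $H=A^{8n}$.*

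We shall define a graph on the double cosets of $K$. An idempotent ultrafilter moves every path a bounded distance, to a path of a special form. On special paths, $\mathrm{NSOP}_n$ lets us replace any $n$ consecutive edges by $n-1$ edges. So geodesics cannot be long.

Several of the tools have precedents. The semidirect product is the affine-sort construction of [GN]. Ellis semigroups are applied to Lascar types in [KPR], and locally compact settings are treated in [H] and [KrP]. The lifts in §5.4 are modelled on the strong coheirs of [KNS].

### 5.1. The type space

The choice of $M$ gives two properties.

* **(M1)** The type of a finite tuple from $V$ over a finite subset of $V_0$ is realized in $V_0$.
* **(M2)** Finite tuples from $V_0$ with the same type are conjugate under $\mathrm{Aut}_0=\{\sigma\in\mathrm{Aut}:\sigma V_0=V_0\}$.

By (M1), $H_0=H\cap V_0$ is a group. Put $\Gamma=H_0\rtimes\mathrm{Aut}_0\le\mathbb H$.

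For $h\in H$, use (M1) to fix an ultrafilter $\mathcal D_h$ on $H_0$ that contains $\{c\in H_0:c\equiv_F h\}$ for every finite $F\subseteq V_0$. Its global limit type is $V_0$-invariant and extends $\mathrm{tp}(h/V_0)$. Suppose $h'\equiv_{V_0}h$, and take a Morley sequence of this type over $V_0hh'$. The sequence lies in $H$, and it stays indiscernible when either $h$ or $h'$ is put in front. By (b),
$$h\in H,\quad h'\equiv_{V_0}h\quad\Longrightarrow\quad h^{-1}h'\in A^2. \tag{4}$$

Let $m$ enumerate $V_0$, and put
$$\Omega=\{(h,m'):h\in G,\ m'\equiv m\},\qquad o=(1,m).$$
The group $\mathbb G$ acts transitively on $\Omega$ by $h\sigma\cdot(h',m')=(h\sigma(h'),\sigma m')$, and the stabilizer of $o$ is $K$.

Let $S$ be the compact Hausdorff space of types over $V_0$ of elements of $\Omega$. For $g\in\mathbb G$ put $\pi(g)=\mathrm{tp}(go/V_0)$. Then $\pi$ maps onto $S$, and
$$\pi(g)=\pi(g')\iff KgK=Kg'K.$$
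We also have:
$$\pi(g^{-1}g')\text{ is a continuous function of }\mathrm{tp}(go,g'o). \tag{5}$$
Indeed, if $go=(h,m_1)$ and $g'o=(h',m_2)$, then $\pi(g^{-1}g')$ is $\mathrm{tp}(h^{-1}h',m_2/m_1)$ transported from $m_1$ to $m$.

In particular, $\pi(g)\mapsto\pi(g^{-1})$ is a homeomorphism of $S$. The group $\Gamma$ acts on $S$ by the homeomorphisms $\gamma\pi(g)=\pi(\gamma g)$. By inversion, it also acts on the right by the homeomorphisms $\pi(g)\gamma=\pi(g\gamma)$.

Let $|h\sigma|$ be the least $k\ge0$ with $h\in A^k$, or $\infty$ if $h\notin H$. This length is symmetric, subadditive, and zero on $\mathrm{Aut}$. So it descends to $S$, and each set $\{p\in S:|p|\le k\}$ is closed.

### 5.2. Ultrafilters

Let $\beta\Gamma$ be the space of ultrafilters on the discrete group $\Gamma$, with its usual monoid structure $ef=\lim_{\gamma\to e}\lim_{\gamma'\to f}\gamma\gamma'$ (see [HS]). The maps $e\mapsto ef$ for $f\in\beta\Gamma$, and $e\mapsto\gamma e$ for $\gamma\in\Gamma$, are continuous.

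This monoid acts on $S$ by $fp=\lim_{\gamma\to f}\gamma p$, and $f\mapsto fp$ is continuous. Put $\pi(f)=f\pi(1)$ and $|f|=|\pi(f)|$.

Let $W\subseteq S\times\beta\Gamma\times\beta\Gamma$ be the closure of
$$\{(\pi(\gamma_1\gamma_2^{-1}),\gamma_1,\gamma_2):\gamma_1,\gamma_2\in\Gamma\},$$
and let $W_q$ be its fibre over $q\in S$. For finite $B\subseteq\mathbb G$, say that $\alpha\in\mathbb G$ *realizes $f$ on $B$* if $\pi(\alpha b)=f\pi(b)$ for all $b\in B\cup\{1\}$.

**Lemma 5.2.**

1. *If $(f_1,f_2)\in W_q$ and $B$ is finite, there are $\alpha_1,\alpha_2$ realizing $f_1,f_2$ on $B$ with $\pi(\alpha_1\alpha_2^{-1})=q$. In particular, every $f$ can be realized on $B$.*
2. *If $(f_1,f_2)\in W_{\pi(g)}$, then $(f_2,f_1)\in W_{\pi(g^{-1})}$, and there is $x\in\mathbb G$ with $\pi(x)=\pi(f_2)$ and $\pi(gx)=\pi(f_1)$.*
3. *If $(f_1,f_2)\in W_q$ and $e\in\beta\Gamma$, then $(f_1e,f_2e)\in W_q$.*
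4. *Given $q\in S$ and $e_1,e_2\in\beta\Gamma$, there is a single $q'$ such that $(e_1f_1,e_2f_2)\in W_{q'}$ for all $(f_1,f_2)\in W_q$.*

*Proof.* (1) Take a net $(\gamma_1,\gamma_2)$ witnessing $(q,f_1,f_2)\in W$. Pass to a subnet on which the type of $(\gamma_1^{-1}o,\gamma_2^{-1}o)$ over $Bo\cup\{o\}$ converges. Write a realization of the limit as $(\alpha_1^{-1}o,\alpha_2^{-1}o)$, and apply (5). For the last sentence, use $(f,f)\in W_{\pi(1)}$.

(2) The first claim follows from continuity of inversion on $S$. For the second, take $\alpha_1,\alpha_2$ as in part 1. Write $g=k_1\alpha_1\alpha_2^{-1}k_2$ with $k_1,k_2\in K$, and put $x=k_2^{-1}\alpha_2$.

(3) For $\gamma_1,\gamma_2,\gamma\in\Gamma$ we have $(\pi(\gamma_1\gamma_2^{-1}),\gamma_1\gamma,\gamma_2\gamma)\in W$. Let $\gamma\to e$, and then use continuity of right multiplication by $e$.

(4) For $\gamma_1,\gamma_2\in\Gamma$, the continuous map $(q,f_1,f_2)\mapsto(\gamma_1q\gamma_2^{-1},\gamma_1f_1,\gamma_2f_2)$ preserves the dense subset defining $W$. So it preserves $W$. Take $q'=\lim_{\gamma_1\to e_1}\lim_{\gamma_2\to e_2}\gamma_1q\gamma_2^{-1}$. ∎

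### 5.3. An idempotent

Given $e,f\in\beta\Gamma$, choose $x$ with $\pi(x)=\pi(f)$ and realize $e$ on $\{x\}$. This shows
$$|ef|\le|e|+|f|,\qquad |e|\le|ef|+|f|. \tag{6}$$
So $\mathcal E=\{f\in\beta\Gamma:|f|<\infty\}$ is a monoid. It is the union of the compact sets $\mathcal E_k=\{f:|f|\le k\}$.

**Lemma 5.3.** *There is an idempotent $u\in\mathcal E$ such that $u\mathcal Eu$ is a group with identity $u$.*

*Proof.* Let $f\in\mathcal E$. By (6), $\mathcal Ef\cap\mathcal E_k=(\mathcal E_{k+|f|}f)\cap\mathcal E_k$, which is compact.

We claim that this set is nonempty for $k=2$. Write $\pi(f)=\pi(h\sigma)$, and put $e=\lim_{c\to\mathcal D_h}c^{-1}\in\beta\Gamma$. Let $h'$ realize the limit type of $\mathcal D_h$ over $V_0,h,\sigma m$. Then $\pi(e)=\pi(h'^{-1})$ and $\pi(ef)=\pi(h'^{-1}h\sigma)$. Since $h'\equiv_{V_0}h$, we get $e\in\mathcal E$, and (4) gives $|ef|\le2$.

By compactness, every chain of principal left ideals of $\mathcal E$ therefore has a common point. By Zorn's lemma there is a minimal principal left ideal $L=\mathcal Ef$. Then $\mathcal Ee=L$ for every $e\in L$. In particular $Lf=\mathcal Eff=L$.

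So $\{e\in L:ef=f\}$ is a nonempty semigroup. By (6) it is a closed subset of the compact set $L\cap\mathcal E_{2|f|}$. The Ellis–Numakura lemma says that a nonempty compact Hausdorff semigroup with continuous right translations contains an idempotent. Let $u\in L$ be one.

If $t\in u\mathcal Eu$, then $t\in L$, so $et=u$ for some $e\in\mathcal E$. Then $(ueu)t=u$. Every element of the monoid $u\mathcal Eu$ thus has a left inverse, so it is a group. ∎

Fix such a $u$. Define a reflexive symmetric relation on $\pi(\mathbb H)$ by
$$p\sim p'\iff \text{there are } x,x',g\in\mathbb H\text{ with }\pi(x)=p,\ \ \pi(x')=p',\ \ \pi(gx)=\pi(gx').$$
Let $d$ be the associated graph distance.

**Lemma 5.4.** *For every $f\in\mathcal E$, we have $\pi(f)\sim\pi(fu)\sim\pi(ufu)$.*

*Proof.* First, $p\sim up$ for every $p\in\pi(\mathbb H)$. Indeed, choose $x,x'$ with $\pi(x)=p$ and $\pi(x')=up$, and let $g$ realize $u$ on $\{x,x'\}$. Then $\pi(gx)=up=\pi(gx')$.

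Second, $p\sim p'$ implies $fp\sim fp'$. Indeed, if $x,x',g$ witness $p\sim p'$ and $\alpha$ realizes $f$ on $\{x,x'\}$, then $\alpha x,\alpha x',g\alpha^{-1}$ witness $fp\sim fp'$.

Apply the second fact to $\pi(1)\sim\pi(u)$, and the first to $p=\pi(fu)$. ∎

### 5.4. Lifting paths

For finite $F\subseteq V_0$ and $g\in\mathbb H$, put
$$K_F=\mathrm{Aut}(\mathfrak C/F),\qquad \Gamma(g,F)=\Gamma\cap K_FgK_F .$$
These sets decrease as $F$ grows, and they depend on $g$ only through $\pi(g)$.

They are also nonempty. Write $g=h\sigma$. By (M1) and (M2) there is $\gamma=h'\sigma'\in\Gamma$ with $(h',\sigma'F)\equiv_F(h,\sigma F)$. If $k\in K_F$ sends the second tuple to the first, then $\gamma^{-1}kg\in K_F$. So $\gamma\in\Gamma(g,F)$.

Call $f\in\beta\Gamma$ a *lift* of $\pi(g)$ if it contains every $\Gamma(g,F)$. Each $h'\sigma'\in\Gamma(g,F)$ satisfies $(h',\sigma'F)\equiv_F(h,\sigma F)$. So a lift $f$ of $\pi(g)$ has $\pi(f)=\pi(g)$, and in particular $f\in\mathcal E$. The identity $1\in\Gamma$ is a lift of $\pi(1)$.

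**Lemma 5.5.** *Let $g,x\in\mathbb H$ and let $f$ be a lift of $\pi(x)$. Then $\pi(gx)$ has a lift $e$ with $(e,f)\in W_{\pi(g)}$.*

*Proof.* Fix $F$ and $\xi\in\Gamma(x,F)$. We first find $\gamma\in\Gamma(g,F)$ with $\gamma\xi\in\Gamma(gx,F)$.

Write $\xi=k_1xk_2$ with $k_1,k_2\in K_F$, and also $\xi=h\sigma$ with $h\in H_0$ and $\sigma\in\mathrm{Aut}_0$. Put $F'=F\cup\sigma F\cup\{h\}$. Then $K_{F'}\le K_F$ and $K_{F'}\xi\subseteq\xi K_F$. Any $\gamma\in\Gamma(gk_1^{-1},F')$ lies in $\Gamma(g,F)$ and satisfies
$$\gamma\xi\in K_F\,gk_1^{-1}\xi\,K_F=K_F\,gx\,K_F .$$

It follows that the sets
$$\{(\gamma,\xi):\ \xi\in Z,\ \gamma\in\Gamma(g,F),\ \gamma\xi\in\Gamma(gx,F)\},$$
for $Z\in f$ and finite $F\subseteq V_0$, are nonempty and form a filter base. Take an ultrafilter containing them. Along it, $\xi\to f$, $\pi(\gamma)\to\pi(g)$, and $\gamma\xi$ converges to a lift $e$ of $\pi(gx)$. ∎

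**Lemma 5.6.** *Suppose $p\sim p'$ and $f$ is a lift of $p$. Then there are a lift $f'$ of $p'$ and $q\in S$ such that $W_q$ contains both $(u,u)$ and $(uf'u,ufu)$.*

*Proof.* Let $x,x',g$ witness $p\sim p'$. Lemma 5.5 gives a lift $e$ of $\pi(gx)=\pi(gx')$ with $(e,f)\in W_{\pi(g)}$. Applied to $g^{-1}$, $gx'$ and $e$, it gives a lift $f'$ of $p'$ with $(f',e)\in W_{\pi(g^{-1})}$. By Lemma 5.2(2) and (3),
$$(fu,eu),\ (f'u,eu)\in W_{\pi(g^{-1})}.$$

In the group $u\mathcal Eu$, put $t=ufu$, $t'=uf'u$ and $v=t(ueu)^{-1}$. Then $veu=t$. Lemma 5.2(4), with $(e_1,e_2)=(u,v)$, gives $q$ such that $(t,t),(t',t)\in W_q$. Multiplying $(t,t)$ on the right by $t^{-1}$ gives $(u,u)\in W_q$. ∎

### 5.5. Shortening paths

The next lemma is the only step that uses (a).

**Lemma 5.7.** *Let $t_0,\dots,t_n\in u\mathcal Eu$ and $q_1,\dots,q_n\in S$. Suppose that $(u,u),(t_c,t_{c-1})\in W_{q_c}$ for $1\le c\le n$. Then $d(\pi(t_0),\pi(t_n))\le n-1$.*

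*Proof.* Put $p_c=\pi(t_c)$, and note that $up_c=p_c$. For $i\ge1$, let $c(i)\in\{1,\dots,n\}$ be congruent to $i$ modulo $n$.

*Step 1: an infinite chain.* We construct $a_i,b_i,w_i\in\mathbb H$ for $i\geq1$, with $\pi(a_i)=\pi(w_i)=\pi(u)$ and
$$\begin{aligned}\pi(a_ib_i)&=p_{c(i)},\\ \pi(a_ib_j)&=p_{c(j)-1}\quad(j<i),\\ \pi(w_ib_j)&=p_{c(j)-1}\quad(j\le i).\end{aligned} \tag{7}$$

Start with $w_0=1$. At stage $i$, Lemma 5.2(1) gives $\alpha,\beta$ with $\pi(\alpha\beta^{-1})=q_{c(i)}$, both realizing $u$ on $\{w_{i-1}\}\cup\{w_{i-1}b_j:j<i\}$. Lemma 5.2(2) then gives $x$ with
$$\pi(x)=p_{c(i)-1},\qquad \pi(\alpha\beta^{-1}x)=p_{c(i)} .$$
Put
$$a_i=\alpha w_{i-1},\qquad w_i=\beta w_{i-1},\qquad b_i=w_i^{-1}x .$$
Then $a_ib_i=\alpha\beta^{-1}x$ and $w_ib_i=x$. For $j<i$, both $\pi(a_ib_j)$ and $\pi(w_ib_j)$ equal $u\pi(w_{i-1}b_j)=p_{c(j)-1}$. Also $\pi(a_i)=\pi(w_i)=u\pi(w_{i-1})=\pi(u)$. This completes the construction.

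Since $b_i=a_i^{-1}(a_ib_i)$, all the $a_i$ and $b_i$ have length at most $k=|u|+\max_c|p_c|$.

*Step 2: a cycle.* Call $z=(a_c^{-1}o,\,b_co)_{1\le c\le n}$ a *block* if $a_c,b_c$ are any elements of $\mathbb G$ of length at most $k$ with $\pi(a_cb_c)=p_c$. Every block is a tuple from $V$. Let $R(z,z')$ say that $z$ and $z'$ are blocks and
$$\pi(a'_{c'}b_c)=p_{c-1}\quad\text{for all }c,c'.$$
By (5), $R$ is well defined and closed over $\emptyset$.

Cut the sequence from Step 1 into consecutive segments of length $n$. By (7), this gives an infinite sequence of blocks with $R$ holding on every increasing pair. By Ramsey's theorem and compactness, there is an indiscernible such sequence. By (a), $R$ has an $n$-cycle. Number it $z_1,\dots,z_n$ so that $R(z_c,z_{c-1})$ holds for $1\le c\le n$, where $z_0=z_n$.

*Step 3: the shorter path.* Let $\bar a_c,\bar b_c\in\mathbb H$ represent the $c$-th pair of $z_c$. Then
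$$\pi(\bar a_n\bar b_1)=p_0,\qquad \pi(\bar a_n\bar b_n)=p_n,\qquad \pi(\bar a_c\bar b_c)=p_c=\pi(\bar a_c\bar b_{c+1})\quad(1\le c<n).$$
For $1\le c<n$, the element $\bar a_c\bar a_n^{-1}$ therefore witnesses $\pi(\bar a_n\bar b_c)\sim\pi(\bar a_n\bar b_{c+1})$. These $n-1$ edges join $p_0$ to $p_n$. ∎

### 5.6. Proof of Proposition 5.1

Let $\pi(1)=p_0\sim p_1\sim\dots\sim p_{4n}$ be any path. Starting from $f_0=1$, use Lemma 5.6 to choose successive lifts $f_i$ of $p_i$. Put $t_i=uf_iu$, so that $t_0=u$.

Four applications of Lemma 5.7 give $d(\pi(t_0),\pi(t_{4n}))\le4(n-1)$. Lemma 5.4 gives $d(p_0,\pi(t_0))\le1$ and $d(p_{4n},\pi(t_{4n}))\le2$. Hence $d(p_0,p_{4n})\le4n-1$. So no vertex has distance exactly $4n$ from $\pi(1)$, and the whole component of $\pi(1)$ lies within distance $4n-1$ of it.

Let $\Delta$ be the set of $\mathbb H$-conjugates of elements of $K$. For $x\in\mathbb H$, the neighbours of $\pi(x)$ are exactly the $\pi(yx)$ with $y\in\Delta$. This holds because $\pi(gx)=\pi(gx')$ means $x'\in(g^{-1}Kg)\,xK$, and $\Delta$ is closed under conjugation.

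Now let $x\in\langle\Delta\rangle$. Then $\pi(x)$ is in the component of $\pi(1)$, so
$$x\in K\Delta^{4n-1}K=\Delta^{4n-1}K\subseteq\Delta^{4n}.$$
This proves the first assertion.

The elements of $\Delta$ are those of the form $h^{-1}kh=h^{-1}k(h)\,k$, where $h\in H$ and $k\in\mathrm{Aut}$ fixes some conjugate of $V_0$ pointwise. By (4) they have length at most $2$. So every element of $\langle\Delta\rangle$ has length at most $8n$.

By (b) and (L2), every element of $A$ has the form $h^{-1}k(h)=(h^{-1}kh)k^{-1}$ for such $h$ and $k$. Hence $H\subseteq\langle\Delta\rangle$, and so $H=A^{8n}$. ∎

## 6. Proofs of Theorems 2 and 4

**Proof of Theorem 2.** We check (a) and (b) for $A=A_X$ and $V=H=H_X$.

*Condition (a).* By Theorem 1, $H_X\subseteq\mathrm{dcl}(XY_0)$ for some small $Y_0\subseteq Y$. Let $(h_i)$ be an indiscernible sequence of tuples from $H_X$. Since $H_X$ is invariant, we may assume that the sequence is indiscernible over $Y_0$. Extend it to a $Y_0$-indiscernible sequence $(h_i,x_i)$, with $x_i$ a tuple from $X$ and $h_i\in\mathrm{dcl}(x_iY_0)$.

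Since $X$ is $\mathrm{NSOP}_n$, there are $x'_j$ ($j\in\mathbb Z/n\mathbb Z$) with $x'_jx'_{j+1}\equiv x_0x_1$. By orthogonality these types also agree over $Y_0$. Let $h'_j$ be the unique tuple with $h'_jx'_j\equiv_{Y_0}h_0x_0$. Then $h'_jh'_{j+1}\equiv h_0h_1$ for all $j$.

*Condition (b).* Let $a\in A_X$. Write $a=[x_1,y]^{-1}[x_2,y]$ with $(x_i)_{i<\omega}$ indiscernible. By orthogonality this sequence is indiscernible over $y$. So the elements $h_i=[x_0,y]^{-1}[x_i,y]$, for $i\ge1$, form an indiscernible sequence in $H_X$. We have $a=h_1^{-1}h_2$.

Conversely, let $h,h'\in H_X$ with $\Theta(h,h')$. Lifting an indiscernible sequence to $P$, write $h=[x,y]$ and $h'=[x',y']$ with $\Theta(x,x')$ and $\Theta(y,y')$. By (3), $h'=[x',y]$. So $h^{-1}h'\in A_X$.

*Existence.* Proposition 5.1 gives $N=H_X=A_X^{8n}$, so $N$ is $\emptyset$-hyperdefinable. It is normal and $X$-internal by Theorem 1.

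Choose a small $X_0\subseteq X$ such that $X_0^I$ meets every Lascar strong type in $X^I$. By (2), $[x,y]N=[\sigma x,y]N$ for all $\sigma\in\mathrm{Autf}$. So $G/N\subseteq\mathrm{dcl}(X_0Y)$, and $G/N$ is $Y$-internal.

*Minimality.* Suppose $G/N'\subseteq\mathrm{dcl}(X_1Y)$ with $X_1\subseteq X$ small. Let $a=[x,y]^{-1}[x',y]$ with $\Theta(x,x')$. We show that $a\in N'$. Since $N'$ is invariant, (L2) lets us assume that $x'=\sigma x$ for some $\sigma$ fixing $X_1$ pointwise. Then $\sigma_X$ fixes $G/N'$ pointwise. So $[x,y]N'=[x',y]N'$, as required.

Thus $N\le N'$. If $N'$ is $X$-internal, then $N'/N$ is internal to both $X$ and $Y$. It is then small by Lemma 2.1. ∎

**Proof of Theorem 4.** Apply Proposition 5.1 with $G$ trivial and $V=\mathfrak C\cup\{1\}$, so that $K=\mathrm{Aut}(\mathfrak C/M)$. Suppose $a$ and $b$ have the same Lascar strong type. By (L2), some element of the normal closure of $K$ sends $a$ to $b$. This element is a product of $4n$ automorphisms, each fixing a model pointwise. By (L1), $a$ and $b$ are joined by a $\Theta$-path of length at most $8n$. So equality of Lascar strong types is type-definable on tuples of every small length, which is G-compactness.

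For the statement on groups, apply Theorem 2 with $X$ the set of real representatives of elements of $G$, and $Y$ a single $\emptyset$-definable point. By (2), $H_X$ is generated by the elements $g^{-1}\sigma(g)$ with $\sigma\in\mathrm{Autf}$. This is the standard description of $G^{000}_\emptyset$, the least invariant subgroup of bounded index. By Theorem 2 it is $\emptyset$-hyperdefinable, so it equals $G^{00}_\emptyset$. ∎

## 7. Limits of the results

**Example 7.1 (Theorem 2 fails for o-minimal $X$).** We use the group from [CP]. The universal cover of $\mathrm{SL}_2(\mathbb R)$ is interpretable in $(\mathbb R,+,\cdot)\sqcup(\mathbb Z,+)$; see [BM, Example 1.1]. In a monster model $X\sqcup Y$ it becomes a definable central extension
$$1\to Y\to G\to\mathrm{SL}_2(X)\to1 .$$

Suppose $N$ is hyperdefinable, normal and $X$-internal, with $G/N$ being $Y$-internal. By Lemma 2.1, both $N\cap Y$ and $G/NY$ are small. A small type-definable group is finite and $Y$ is torsion-free, so $N\cap Y$ is trivial. Proper normal subgroups of $\mathrm{SL}_2(X)$ are finite, so $NY=G$.

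Thus $G=N\times Y$, and $[G,G]$ meets $Y$ trivially. This is impossible, since the universal cover of $\mathrm{SL}_2(\mathbb R)$ is a perfect subgroup of $G$ containing $\mathbb Z$.

**Example 7.2 (finite index is needed in Theorem 3).** Let $M_1,M_2$ be copies of $(\mathbb R,+,<)$. Let $G=(M_1\times M_2)\rtimes\{\pm1\}$, with $-1$ acting by negation.

Suppose $G$ were a locally definable quotient of $G_1\times G_2$, with $G_i$ locally definable in $M_i^{eq}$. Then $G=N_1N_2$, where each $N_i$ is normal and is a countable union of $M_i$-internal definable sets. One of them, say $N_1$, contains an element outside $M_1\times M_2$. The conjugates of that element generate $G$, so $N_1\supseteq M_2$. But an $M_1$-internal definable set meets $M_2$ in a finite set, and $M_2$ is uncountable. This is a contradiction.

Two questions are not settled here. The first is whether absence of the strict order property suffices in Theorem 2. The second is [W, Question 7.3], which asks for a definable $N$ when $G$ is definable and $X$ is simple.
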